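\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\jw}{\langle w\rangle}
\newcommand{\jo}{\langle v_0\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}
\allowdisplaybreaks

\begin{document}
\title[The Landau equation with the Maxwell boundary condition]{The Landau equation with the Maxwell boundary condition and bounded data of large amplitude}
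\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the \textit{Landau equation} with the Coulomb potential in a smooth bounded domain. The wall obeys the \textit{Maxwell boundary condition} with any Lipschitz accommodation coefficient, so specular and diffuse reflection are both included. We prove that bounded weak solutions with polynomial velocity decay are unique away from vacuum. No smallness, continuity or compatibility of the data is assumed. We also construct global solutions for data of arbitrarily large amplitude and small relative entropy, vacuum being allowed, and obtain their decay to equilibrium at a rate which is optimal for specular reflection. The uniqueness proof combines a scale-invariant bound for the velocity gradient, a \textit{Hardy inequality} at the wall, and a gain from \textit{velocity averaging} at the initial time.
\end{abstract}
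\maketitle
\tableofcontents

\section{Introduction}
The density $F(t,x,v)$ of a dilute plasma in a bounded region $\Omega\subset\R^3$ obeys the \textit{Landau equation}
\begin{equation}\label{landau}
YF=Q(F,F),\qquad Y:=\partial_t+v\cdot\nabla_x .
\end{equation}
For Coulomb interactions the collision operator is
\[
Q(G,F):=\nabla_v\cdot\big(a[G]\nabla_vF-b[G]F\big)=a[G]:D_v^2F+8\pi GF,
\]
where, with convolution in $v$,
\[
a[G]:=\phi*G,\qquad b[G]:=\nabla_v\cdot a[G],\qquad \phi(z):=\frac1{|z|}\Big(I-\frac{z\otimes z}{|z|^2}\Big).
\]
The Maxwellian $\mu(v):=(2\pi)^{-3/2}e^{-|v|^2/2}$ is an equilibrium. We write $\jv:=(1+|v|^2)^{1/2}$ and $\|F\|_{\infty,k}:=\operatorname{ess\,sup}\jv^k|F|$, the supremum being over all variables of $F$.

\subsection{Earlier work on well-posedness}
The results closest to ours fall into four groups.
\begin{itemize}
\item (Specular reflection) After the periodic theory of \cite{Guo02,KGH}, Guo, Hwang, Jang and Ouyang \cite{GHJO} proved global well-posedness near $\mu$ in a general domain; see also \cite{DGY}. Their perturbation $\mu^{-1/2}(F_0-\mu)$ is small in a weighted $L^\infty$ norm, and its velocity gradient and initial time derivative are bounded.
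\item (Other walls) Carrapatoso and Mischler \cite{CM} treat the Maxwell condition for data that are only small in a weighted $L^\infty$ norm. They obtain existence and decay, and leave uniqueness open. (According to \cite{KS}, one step of their proof needs another argument in the Coulomb case. We do not use their theorem.) For inflow and diffuse reflection, Ouyang and Wu \cite{OW} prove existence for small compatible $C^5$ data and uniqueness among small weak solutions. Kim and Seo \cite{KS} prove well-posedness for small compatible data, also with non-isothermal walls. Linear regularity at a Maxwell wall is studied in \cite{KW}.
\item (Uniqueness without a boundary) For large solutions away from vacuum, uniqueness is known under H\"older or logarithmic continuity of the data \cite{HST20,HW}, and among uniformly continuous solutions \cite{Wang}. Bounded solutions of Landau-type models, including a viscous Landau equation, are treated in \cite{AGS}. Deng and Sakamoto \cite{DS} treat weak solutions of the non-cutoff Boltzmann equation and indicate that their method adapts to the Landau equation.
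\item (Large amplitude) For the cutoff Boltzmann equation, global solutions exist for data that are large in $L^\infty$ but close to $\mu$ in an integral sense \cite{DHWY,DW}.
\end{itemize}
We know of no earlier result for \eqref{landau} in a bounded domain that gives uniqueness for merely bounded data, even small ones, or global existence for data of large amplitude.

\subsection{The initial-boundary value problem}
Let $\Omega$ be bounded and connected, with smooth boundary and outward normal $n_x$. Put $\gamma:=\partial\Omega\times\R^3$, $\gamma_\pm:=\{(x,v)\in\gamma:\pm v\cdot n_x>0\}$ and $R_xv:=v-2(v\cdot n_x)n_x$. The trace of $F$ is $\gamma F$, with restrictions $\gamma_\pm F$. We fix a Lipschitz function $\iota:\partial\Omega\to[0,1]$ and impose the \textit{Maxwell boundary condition}
\begin{equation}\label{bc}
\gamma_-F=\cR[\gamma_+F]:=(1-\iota)\,\gamma_+F(t,x,R_xv)+\iota\,\cM(v)\widetilde F(t,x),
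\end{equation}
where $\cM:=\sqrt{2\pi}\mu$ and $\widetilde F:=\int\gamma F\,(v\cdot n_x)_+\,dv$. Specular reflection is the case $\iota\equiv0$. The operator $\cR$ is positive, fixes $\mu$, and conserves the flux:
\begin{equation}\label{flux}
\int_{v\cdot n_x<0}\cR[u]\,|v\cdot n_x|\,dv=\int_{v\cdot n_x>0}u\,(v\cdot n_x)\,dv .
\end{equation}
The size of $a[\mu]$ is described by the matrix $\sigma(v)$ with
\[
|\xi|_\sigma^2:=\xi\cdot\sigma(v)\xi:=\jv^{-3}\big(|\xi|^2+|v\times\xi|^2\big).
\]

\begin{definition}[Solutions]
A function $F$ with $\|F\|_{\infty,6}<\infty$ is a \emph{solution} on $[0,T]$ with datum $F(0)$ if there is $\gamma F$, with $\|\gamma F\|_{\infty,6}<\infty$ and satisfying \eqref{bc}, such that for all $\varphi\in C_c^2(\R^7)$ and $t\le T$,
\begin{multline*}
\Big[\iint_{\Omega\times\R^3}F\varphi\Big]_0^t+\int_0^t\!\!\int_\gamma\gamma F\,\varphi\,(v\cdot n_x)\\
=\int_0^t\!\!\iint_{\Omega\times\R^3}F\big(Y\varphi+a[F]:D_v^2\varphi+2b[F]\cdot\nabla_v\varphi\big).
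\end{multline*}
It is an \emph{energy solution} if $\nabla_vF\in L^2((0,T)\times\Omega\times B_R)$ for all $R$. It is \emph{non-degenerate} if $a[F]\ge\lambda\sigma$ for some $\lambda>0$.
\end{definition}
A nonnegative solution is non-degenerate as soon as $\int F\,dv$ has a positive lower bound (Lemma \ref{coef}).

\subsection{Conservation laws and entropy}
Let $\Pi=\{1\}$ if $\iota\not\equiv0$. If $\iota\equiv0$, let $\Pi$ consist of $1$, $|v|^2$, and the functions $q(x)\cdot v$ with $q$ an infinitesimal rigid motion tangent to $\partial\Omega$. Testing with $\psi\in\Pi$ times a radial cutoff shows that $\iint F\psi$ is conserved. The equilibrium $\mu$ is selected by
\begin{equation}\label{norm}
\iint_{\Omega\times\R^3}(F_0-\mu)\psi=0\qquad\text{for all }\psi\in\Pi .
\end{equation}
The relative entropy is $H(F):=\iint(F\log(F/\mu)-F+\mu)$. Since $s\log s-s+1\ge(\sqrt s-1)^2$, we have
\begin{equation}\label{pinsker}
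\|F-\mu\|_{L^1}\le CH(F)^{1/2}\qquad\text{when }H(F)\le1 .
\end{equation}
Conversely, under a bound on $\|F\|_{\infty,6}$, dominated convergence shows that $H(F)$ is small when $\|F-\mu\|_{L^1}$ is small.

\subsection{Main theorems and strategy}
\begin{theorem}[Main theorem]\label{main}
Let $k>6$ and $M\ge1$. There are $T_0,\eps_0,C>0$, depending only on $k,M,\Omega,\iota$, such that the following holds for every measurable $F_0$ with
\[
0\le F_0(x,v)\le M\jv^{-k}.
\]
\begin{itemize}
\item (Local existence) There is a solution $F\ge0$ on $[0,T_0]$ with datum $F_0$ and $\|F\|_{\infty,k}\le C$.
\item (Global existence) If $H(F_0)\le\eps_0$, then $F$ can be taken on $[0,\infty)$, with the same bounds. For $t\ge T_0$ it is a non-degenerate energy solution.
\item (Decay) If $H(F_0)\le\eps_0$ and \eqref{norm} holds, then
\[
\|F(t)-\mu\|_{\infty,j}\le C(1+t)^{-(k-j)/3}\qquad(6\le j\le k).
\]
\item (Uniqueness) Suppose that $k\ge9$ and that $F_0\ge c_0$ on $\Omega\times B_{r_0}$ for some $c_0,r_0>0$. Then $F$ is an energy solution from $t=0$ on. Every nonnegative energy solution with datum $F_0$ and finite $\|\cdot\|_{\infty,9}$ norm coincides with $F$ on their common time interval.
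\end{itemize}
\end{theorem}

The last item rests on a statement in which nothing is small.

\begin{theorem}[Uniqueness of bounded solutions]\label{uniq}
Let $f$ and $g$ be non-degenerate energy solutions on $[0,T]$ with $\|f\|_{\infty,9}+\|g\|_{\infty,9}<\infty$. If $f(0)=g(0)$, then $f=g$.
\end{theorem}

If $F_0\ge0$ and $\|F_0-\mu\|_{\infty,9}$ is small, the entropy condition and the lower bound in Theorem \ref{main} hold automatically. So for nonnegative data the well-posedness theorem of \cite{GHJO} holds without its two derivative assumptions, with a polynomial weight, and for every accommodation coefficient. Theorem \ref{uniq} settles the uniqueness question of \cite{CM} for the Coulomb potential and weights at least $\jv^9$. Moreover, $F_0$ need not be uniformly close to $\mu$. It may differ from $\mu$ arbitrarily, within the bounds $0\le F_0\le M\jv^{-k}$, on a set of small measure.

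We do not prove uniqueness for data with vacuum regions, or for $6<k<9$. The constants in the decay estimate come from a compactness argument and are not explicit. The decay exponent cannot be improved when $\iota\equiv0$ (Remark \ref{sharp}).

Section \ref{s:lin} collects the linear tools. Theorem \ref{uniq} is proved in Sections \ref{s:grad} and \ref{s:uniq}. Section \ref{s:loc} constructs approximate solutions, Section \ref{s:infty} passes from $L^1$ to $L^\infty$, and Section \ref{s:main} proves Theorem \ref{main}.

\subsection{Notations}
Let $d(x)$ be the signed distance to $\partial\Omega$, positive in $\Omega$. Fix $d_0\le1$ and a smooth field $N$ with $|N|\le1$ and $N=-\nabla d$ on $\{|d|\le d_0\}$, and write $v_n:=v\cdot N(x)$. The symbols $\nabla$ and $D^2$ without a subscript refer to $v$, and $|\xi|_{\sigma^{-1}}^2:=\xi\cdot\sigma^{-1}\xi$. For $z_0=(t_0,x_0,v_0)$,
\[
\cQ_r(z_0):=\{t_0-r^2<t\le t_0,\ |x-x_0-(t-t_0)v_0|<r^3,\ |v-v_0|<r\},
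\]
and $\cQ_r:=\cQ_r(0)$. On the time interval under consideration, an unlabelled integral is over $(t,x,v)$, and $\int_\Sigma$ is over time and $\gamma$ with measure $dt\,dS_x\,dv$. Constants may depend on $\Omega$, $\iota$ and the bounds assumed in each statement.

\subsection{Difficulties and ideas}
The difference $h=f-g$ is driven by the flux $a[h]\nabla g$. For bounded data, scaling only gives $|\nabla g|^2\lesssim1/t+1/d$. Both singularities just fail to be integrable, and we gain a small power at each.

At the wall the gain comes from $g$. Outgoing particles have been smoothed in the interior, and \eqref{bc} passes this on to incoming ones. Grazing velocities have small measure, so we need no regularity theory at the grazing set. A Hardy inequality for $h$ then absorbs the singularity. Its weight $|v_n|+d^{1/3}$ also appears in \cite{OW,KS}, where derivative bounds are obtained from regular data.

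At $t=0$ the gain comes from $h$. On a short time interval $h$ is a free solution with zero data, up to a small divergence in $v$. Its velocity averages, and hence $a[h]$, are therefore smaller than its energy suggests.

For global existence we follow the plan of \cite{DHWY}, with the entropy as the small quantity. The Duhamel formula used there is replaced by barriers and by a De Giorgi iteration that tolerates vacuum. The filling of vacuum in the whole space was shown by other methods in \cite{HST19}. We take the anisotropic scaling and the use of power barriers from \cite{CSS}, and the compactness approach to decay from \cite{Guo10}.

\section{Linear problem}\label{s:lin}
\subsection{Basic estimates}
The first two parts of the next lemma are classical.

\begin{lemma}[Coefficients]\label{coef}
Let $\|G\|_{\infty,6}\le M$ and $a=a[G]$.
\begin{enumerate}
\item $|\xi\cdot a\xi|\le CM|\xi|_\sigma^2$ and $|\nabla a|\le CM\jv^{-2}$, with $C$ absolute.
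\item If $G\ge0$ and $\int G\,dv\ge\rho>0$, then $a\ge\lambda\sigma$ with $\lambda=\lambda(M,\rho)>0$.
\item If $G\ge0$, $|v|\le1$ and $|e|=1$, then $(\tr a)^2\le CM\,e\cdot ae$.
\end{enumerate}
\end{lemma}
\begin{proof}
With $z=v-w$ we have $\xi\cdot\phi(z)\xi=|z\times\xi|^2|z|^{-3}$ and $|z\times v|\le|z||w|$. Splitting $\xi$ along $v$ and $v^\perp$ gives $\xi\cdot\phi(z)\xi\le C|z|^{-1}\jw^2\jv|\xi|_\sigma^2$. This and $|\nabla\phi|\le C|z|^{-2}$ give (1).

For (2), choose $R$ with $\int_{B_R}G\ge\rho/2$. Then
\[
\xi\cdot a\xi\ge c\jv^{-3}\int_{B_R}G(w)\,|v\times\xi-w\times\xi|^2dw .
\]
The set where $|v\times\xi-w\times\xi|\le\theta|\xi|$ meets $B_R$ in measure at most $2\pi R\theta^2$. So the integral is at least $c|\xi|^2$. It is also at least $c|v\times\xi|^2$ if $|v\times\xi|\ge2R|\xi|$.

For (3), split $\tr a=2\int G(v-z)|z|^{-1}dz$ along the cone $|z\times e|<\theta|z|$. This gives $\tr a\le CM\theta^2+2\theta^{-2}e\cdot ae$ for every $\theta>0$. Now minimize in $\theta$.
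\end{proof}

We will also use
\begin{equation}\label{Qmu}
|Q(u,\mu)|\le C\jv^2\mu\,\|u(t,x,\cdot)\|_{\infty,5}.
\end{equation}

\subsection{Traces and the comparison principle}
Let $\cX$ be the class of functions $u$ that satisfy an equation $Yu=\nabla\cdot J+S$ and are such that, for bounded $v$, $u$ is bounded and $\nabla u,J,S$ are square integrable. Energy solutions belong to $\cX$. We use the renormalization theorem of \cite{Mi} and \cite[Lemma 2.1]{Zhu}. Each $u\in\cX$ is continuous in time with values in $L^2_{\rm loc}$ and has a unique trace, which inherits the local bounds of $u$. For $\chi\in C^{1,1}$ and Lipschitz $\varphi$ with bounded velocity support,
\begin{equation}\label{green}
\Big[\iint\chi(u)\varphi\Big]_0^t+\int_\Sigma\chi(\gamma u)\varphi\,v_n
=\int\chi(u)Y\varphi-J\cdot\nabla(\chi'(u)\varphi)+S\chi'(u)\varphi .
\end{equation}

\begin{lemma}[Comparison principle]\label{comp}
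Let $\|G\|_{\infty,6}<\infty$, $a[G]\ge0$ and $\nu\ge0$. Let $u\in\cX$ satisfy $\|u_+\|_{\infty,5}<\infty$ and $Yu-Q(G,u)-\nu\Delta_vu=S$, with $S$ square integrable for bounded $v$. Suppose that
\[
S\le0\ \text{ on }\{u>0\},\qquad\gamma_-u\le\cR[(\gamma_+u)_+],\qquad u(0)\le0 .
\]
Then $u\le0$.
\end{lemma}
\begin{proof}
Use \eqref{green} with $\chi_j''=j\one_{(0,1/j)}$, so that $\chi_j(u)\to u_+$, and with a cutoff $\varphi=\zeta(v/R)$. The term containing $\chi_j''\,a\nabla u\cdot\nabla u$ has the good sign. The term containing $\chi_j''\,u\,b\cdot\nabla u$ tends to $0$ by dominated convergence. The terms containing $\nabla\varphi$ tend to $\int u_+((a+\nu I):D^2\varphi+2b\cdot\nabla\varphi)$, which vanishes as $R\to\infty$. Hence $\iint u_+(t)+\int_\Sigma(\gamma u)_+v_n\le0$. The boundary integral is nonnegative by \eqref{flux}.
\end{proof}

The boundary hypothesis holds for $\pm u-B$ whenever $u$ satisfies \eqref{bc} and
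\begin{equation}\label{radial}
B=B(t,|v|)\ge\cM|\widetilde u| .
\end{equation}

\subsection{Barriers}
For $m>4$ put
\[
\Phi_m:=\jv^{-m}+K_m\,\mu\,(2-\tanh v_n).
\]
We take $K_m$ so large that $\cM\widetilde\Phi_m\le2K_m\mu$ on $\partial\Omega$. On $\gamma_-$ we have $\Phi_m(v)\ge\Phi_m(R_xv)$ and $\Phi_m\ge\jv^{-m}+2K_m\mu$. Therefore
\begin{equation}\label{Phi}
\begin{gathered}
\Phi_m-\cR[\Phi_m]\ge\iota\jv^{-m}\ \text{ on }\gamma_-,\qquad\jv^{-m}\le\Phi_m\le C\jv^{-m},\\
|Y\Phi_m|+|\nabla\Phi_m|+|D^2\Phi_m|\le C\Phi_m .
\end{gathered}
\end{equation}
Next, direct computation gives
\[
Q(G,\jv^{-m})=\jv^{-m}\big(m(m+2)\jv^{-4}v\cdot av-m\jv^{-2}\tr a+8\pi G\big).
\]
By Lemma \ref{coef}(1) there is $\eta_*>0$ such that $a[G]\ge\lambda_*\sigma$ whenever $\|G-\mu\|_{\infty,6}\le\eta_*$. For such $G$,
\begin{equation}\label{tail}
Q(G,\jv^{-m})\le-c_m\jv^{-m-3}\qquad\text{for }|v|\ge R_m,
\end{equation}
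where $c_m,R_m>0$ depend only on $m$.

\begin{lemma}[Lower bound]\label{lower}
Let $F\ge0$ be an energy solution with $\|F\|_{\infty,6}\le M$ and $F(0)\ge c_0$ on $\Omega\times B_{r_0}$. Then $\int F\,dv\ge ce^{-Kt}$, where $c,K>0$ depend on $M,c_0,r_0$.
\end{lemma}
\begin{proof}
We may assume $r_0\le1$. Put $\psi=(r_0^2-|v|^2)_+$ and $B=\psi^2e^{Lv_n}$. On $\gamma_-$ we have $B(v)\le B(R_xv)$ and $B\le\one_{B_1}$, while $\widetilde B\to\infty$ as $L\to\infty$. So $B\le\cR[B]$ for a large $L$. Where $\psi>0$,
\begin{align*}
e^{-Lv_n}a:D^2B&=8v\cdot av-4\psi\tr a-8L\psi\,v\cdot aN+L^2\psi^2N\cdot aN\\
&\ge4v\cdot av-4\psi\tr a-C\psi^2 .
\end{align*}
If $|v|\le r_0/2$, then $\psi\tr a\le C\psi^2$. Otherwise Lemma \ref{coef}(3) gives $\psi\tr a\le v\cdot av+C\psi^2$. Thus $YB-Q(F,B)\le KB$. Apply Lemma \ref{comp} to $c_0e^{-L-Kt}B-F$.
\end{proof}

The \emph{tube} of radius $\ell\le1$ issued from $(t_1,x_1,v_1)$ is the set of points $(t,x,v)$ with $x\in\overline\Omega$ and
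\[
t_1\le t\le t_2,\qquad|x-X(t)|\le\ell^3,\qquad|v-v_1|\le\ell,
\]
where $X(t):=x_1+(t-t_1)v_1$. Its \emph{bottom} is the part where $t=t_1$. We allow $x_1\notin\Omega$.

\begin{lemma}[Propagation along tubes]\label{tube}
Let $g$ be an energy solution with $a[g]\ge0$ and $\|g\|_{\infty,6}\le M$, and let $|c|\le M$. If $g\le c$ on the bottom of a tube and on its incoming boundary points, then in the tube
\[
g\le c+CB,\qquad B:=\frac{|v-v_1|^2}{\ell^2}+\frac{|x-X(t)|^2}{\ell^6}+\frac{t-t_1}{\ell^2}.
\]
The same holds for $-g$.
\end{lemma}
\begin{proof}
Let $B_0$ be the sum of the first two terms of $B$, and put
\[
u=\pm g-c-2M\big(B_0+K(t-t_1)\ell^{-2}\big).
\]
The set $\{u>0\}$ lies in the tube. On this set $|YB_0|+|a:D^2B_0|\le C\ell^{-2}$, and the function subtracted from $\pm g$ is bounded by $M$. So $Yu-Q(g,u)\le0$ there if $K$ is large, and Lemma \ref{comp} applies.
\end{proof}

\subsection{Interior estimates}
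We quote two results. Let $u,\nabla u\in L^2(\cQ_1)$ and
\[
Yu=\nabla\cdot(A\nabla u)-(\nabla\cdot A)\cdot\nabla u+S\quad\text{in }\cQ_1,
\]
with $\Lambda^{-1}I\le A\le\Lambda I$ and $|\nabla\cdot A|\le\Lambda$. By \cite{GIMV}, there is $\alpha=\alpha(\Lambda)\in(0,1)$ with
\begin{equation}\label{dg}
\|u\|_{C^\alpha(\cQ_{1/2})}\le C(\|u\|_{L^2(\cQ_1)}+\|S\|_{L^\infty(\cQ_1)}).
\end{equation}
Let $[\,\cdot\,]$ be the seminorm for the modulus $|x-x'|^{\alpha/3}+|v-v'|^\alpha$ at equal times. The Schauder estimate of \cite[Theorem 1.1]{HW} bounds $[D^2u]$ on a smaller cylinder, and needs no regularity in time. By interpolation it gives
\begin{equation}\label{schauder}
|\nabla u(0)|\le C(\Lambda,[A])\big(\|u\|_{L^\infty(\cQ_1)}+\|S\|_{L^\infty(\cQ_1)}+[S]\big).
\end{equation}
The estimate in \cite{HW} is stated for classical solutions. To extend it, multiply $u$ by a cutoff equal to $1$ on $\cQ_{3/4}$, mollify $A$ and the resulting source, and solve the Cauchy problem. The approximations are smooth. They converge in $L^2$ by the energy estimate and are locally bounded by \eqref{dg}.

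\begin{lemma}[Scaled H\"older estimate]\label{holder}
Let $\|G\|_{\infty,6}\le M$ and $a[G]\ge\lambda\sigma$. Let $u\in\cX$ solve $Yu=Q(G,u)+S$ in a cylinder $\cQ_r(z_0)$ inside the domain, $r\le1$. There is $\alpha=\alpha(M,\lambda)\in(0,1)$ such that for $\ell\le r$,
\[
\osc_{\cQ_\ell(z_0)}u\le C\big(\jo^{3/2}\ell/r\big)^\alpha\sup_{\cQ_r(z_0)}(|u|+|S|).
\]
\end{lemma}
\begin{proof}
Put $P=\sigma(v_0)^{1/2}$, so that $|P|\le1$ and $|P^{-1}|\le\jo^{3/2}$. Define
\begin{equation}\label{scale}
\hat u(s,y,w):=u(t_0+r^2s,\ x_0+r^2sv_0+r^3Py,\ v_0+rPw).
\end{equation}
In $\cQ_1$ this function solves the equation above, with $A=P^{-1}\hat aP^{-1}$ and source $r^2(8\pi\hat G\hat u+\hat S)$. The matrices $\sigma(v)$ and $\sigma(v_0)$ are comparable for $|v-v_0|\le1$, and $\nabla\cdot A=rP^{-1}\hat b$ is bounded. So $\Lambda$ is independent of $z_0$ and $r$. If $\jo^{3/2}\ell/r\le1/8$, apply \eqref{dg}. Otherwise the claim is trivial.
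\end{proof}

\subsection{Velocity averaging}
For $1<p\le2$ let
\[
\mathcal W_p:=(1-\Delta_{t,x})^{3/8}(1-\Delta_v)L^p(\R^7).
\]
The averaging lemma of \cite{DLM} gives $s=s(p)>0$ such that, for $u$ supported in $|v|\le R$,
\begin{equation}\label{avg}
\Big\|\int u\,dv\Big\|_{W^{s,p}(\R^4)}\le C_R\big(\|u\|_{L^p}+\|Yu\|_{\mathcal W_p}\big).
\end{equation}
The dilation $(x,v)\mapsto(x/R,v/R)$ shows that $C_R$ grows at most polynomially. Finite measures belong to $\mathcal W_{8/7}$, because the two Bessel kernels involved lie in $L^{8/7}$.

\begin{lemma}[Compactness]\label{compact}
Let $u_j\in\cX$ solve $Yu_j=Q(G_j,u_j)+S_j$ on $[0,T]$. Assume that $a[G_j]\ge0$ and that $\|u_j\|_{\infty,6}$, $\|G_j\|_{\infty,6}$, $\|S_j\|_{\infty,0}$ are bounded. Along a subsequence, $u_j$ and $\gamma u_j$ converge weakly-$*$, and $a[u_j]$, $b[u_j]$ converge in $L^2$ for bounded $v$. If $a[G_j]\ge\lambda\sigma$, then $\nabla u_j$ is bounded in $L^2$ for bounded $v$, and $u_j$ converges in $L^1\cap L^2$.
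\end{lemma}
\begin{proof}
Use \eqref{green} with $\chi(u)=u^2$ and $\varphi=\zeta(v)^2$, and integrate the term $b\cdot\nabla(u_j^2)$ by parts. This bounds $\int\zeta^2\nabla u_j\cdot a[G_j]\nabla u_j$. By \eqref{avg} and the uniform bounds, $\int u_j\psi\,dv$ is compact in $L^2_{t,x}$ for each $\psi\in C_c^\infty$. The claims follow by approximating the kernels of $a$ and $b$, and by mollifying $u_j$ in $v$.
\end{proof}

\section{A priori estimates for the velocity gradient}\label{s:grad}
In this section $g$ is an energy solution on $[0,T]$, $T\le1$, with $\|g\|_{\infty,9}\le M$ and $a[g]\ge\lambda\sigma$. Let $\delta(t,x):=\min\{t,d(x)\}$. To a point $z_0$ we attach
\[
\delta=\delta(t_0,x_0),\qquad r^2=\frac{\delta}{8\jo}.
\]

\subsection{The scale-invariant bound}
\begin{lemma}\label{gradint}
We have
\[
|\nabla g(z_0)|^2\le C\jo^4\delta^{-1}\Big(\osc_{\cQ_r(z_0)}g+\delta\jo^{-9}\Big)^2 .
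\]
\end{lemma}
\begin{proof}
Let $(t,x)$ be in the projection of $\cQ_r(z_0)$. For every $w$, the cylinder of radius $(\delta/8\jw)^{1/2}$ at $(t,x,w)$ lies in the domain. Lemma \ref{holder} gives, for $|w-w'|\le1$,
\[
|g(t,x,w)-g(t,x',w')|\le C\jw^{-9+2\alpha}\delta^{-\alpha/2}\big(|x-x'|^{1/3}+|w-w'|\big)^\alpha .
\]
Make the change of variables \eqref{scale}. By Lemma \ref{coef}(1), applied to $g(t,x,\cdot)-g(t,x',\cdot)$, we get $|A(s,y,w)-A(s,y',w)|\le C|y-y'|^{\alpha/3}$. The anisotropic bound gives no loss in $\jo$ here. Also $|\nabla_wA|\le C\jo^3\cdot\jo^{-2}\cdot r\jo^{-1/2}\le C$. Hence $[A]\le C$.

The source $S=8\pi r^2\hat g^2$ satisfies $\|S\|_\infty+[S]\le Cr^2\jo^{-9}$. Apply \eqref{schauder} to $\hat g-\hat g(0)$, and use $|\nabla g(z_0)|\le r^{-1}\jo^{3/2}|\nabla_w\hat g(0)|$.
\end{proof}

\subsection{Gain near the wall}
\begin{lemma}\label{gradbd}
Let $\kappa=\alpha/1000$ and $\eps=d(x_0)/t_0\le1$. If $|v_0|\le\eps^{-\kappa}$ and $|v_0\cdot N(x_0)|\ge\eps^\kappa$, then $\osc_{\cQ_r(z_0)}g\le C\eps^\kappa$.
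\end{lemma}
\begin{proof}
We may assume that $\eps$ is small. Put $\eta=\eps^\kappa$ and $s=t_0\eps^{1/2}$. Note that $r^2\le\eps t_0$.

\step{Step 1. Outgoing velocities.}
Let $t_0-s\le t_b\le t_0$, $0\le d(x_b)\le\eps t_0$, $|w|\le1/\eta$ and $w\cdot N(x_b)\ge\eta/2$. Put $z_1=(t_b-s,x_b-sw,w)$. We claim that
\begin{equation}\label{out}
|g(t,x,v)-g(z_1)|\le C\eta^{25}
\end{equation}
whenever $t_b-s\le t\le t_0$ and
\[
|x-x_b-(t-t_b)w|\le t_0^{3/2}\eps^{4/5},\qquad|v-w|\le2t_0^{1/2}\eps^{1/3}.
\]

Set $r_1=t_0^{1/2}\eps^{1/6}\eta$ and $\ell=t_0^{1/2}\eps^{1/5}$. For $0\le\theta\le s+r_1^2$ we have $w\cdot N(x_b-\theta w)\ge\eta/4$, and so $d(x_b-\theta w)\ge\theta\eta/4$. Since $r_1^3\le s\eta^3$, the cylinder $\cQ_{r_1}(z_1)$ lies in the domain. By Lemma \ref{holder},
\[
\osc_{\cQ_\ell(z_1)}g\le C(\eta^{-5/2}\eps^{1/30})^\alpha\le C\eps^{\alpha/40}=C\eta^{25}.
\]
On the tube of radius $\ell$ from $z_1$ up to time $t_0$ we have $v_n>0$, so it has no incoming points. At the points in the claim, the function $B$ of Lemma \ref{tube} is at most $4\eps^{4/15}+\eps^{2/5}+2\eps^{1/10}$. This proves \eqref{out}, which then also holds for the trace. Taking $(t_b,x_b,w)=z_0$ proves the lemma for outgoing $v_0$.

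\step{Step 2. Incoming velocities.}
Let $v_0\cdot N(x_0)\le-\eta$ and $X(t)=x_0+(t-t_0)v_0$. Consider the tube around this line of radius $\ell'=t_0^{1/2}\eps^{1/3}$, on the interval $[t_0-s',t_0]$ with $s'=t_0\eps^{3/4}$. There $\frac{d}{dt}d(X(t))\ge\eta/2$. Hence $d(X(t_0-s'))<-\ell'^3$, and the bottom is empty.

Let $t_b$ be the time at which the line crosses $\partial\Omega$, and let $x_b=X(t_b)$. At a boundary point $(t,x,v)$ of the tube we have $|d(X(t))|\le\ell'^3$. It follows that
\[
|t-t_b|+|x-x_b|\le5\ell'^3\eta^{-2}\le t_0^{3/2}\eps^{9/10},\qquad|R_xv-R_{x_b}v_0|\le2\ell' .
\]
By \eqref{out} with $w=R_{x_b}v_0$, the specular value $\gamma g(t,x,R_xv)$ is within $C\eta^{25}$ of a constant on these points.

For the flux $\widetilde g(t,x)$, use \eqref{out} for every $w$ admissible in Step 1. These velocities contribute a constant plus $O(\eta^{21})$. The others contribute $O(\eta)$, by the bound on $g$. Since $\iota$ and $\cM$ are Lipschitz, \eqref{bc} shows that $\gamma_-g$ is within $C\eta$ of a constant on the tube. On $\cQ_r(z_0)$ the function $B$ for this tube is at most $C\eps^{1/12}$. Lemma \ref{tube} completes the proof.
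\end{proof}

\begin{proposition}\label{grad}
There is $\kappa_1>0$ such that, for every function $h(v)$ and every $(t,x)$, the quantity $\mathcal G:=\int\jv^{10}|\nabla g|^2|a[h]|^2dv$ satisfies
\[
\mathcal G\le\frac C\delta\int|a[h]|^2\jv^{-7/2}dv,\qquad
\mathcal G\le\frac C\delta\min\Big\{1,\frac dt\Big\}^{\kappa_1}\|h\|_{L^1_v}^2 .
\]
\end{proposition}
\begin{proof}
Let $\eps=\min\{1,d/t\}$. The oscillation in Lemma \ref{gradint} is always at most $C\jv^{-9}$. For the velocities of Lemma \ref{gradbd} it is also at most $C\eps^\kappa$. Hence
\[
\jv^{10}|\nabla g|^2\le C\delta^{-1}\jv^{-7/2}\omega,
\]
where $\omega=\eps^{\kappa/18}$ for those velocities and $\omega=1$ for the others. This gives the first bound.

For the measure $d\nu=\jv^{-7/2}dv$ we have $\|\omega\|_{L^5(\nu)}\le C\eps^{\kappa/18}$. Since $|z|^{-1}\in L^{5/2}_{\rm loc}$, Minkowski's inequality gives $\|a[h]\|_{L^{5/2}(\nu)}\le C\|h\|_{L^1_v}$. The second bound follows from H\"older's inequality.
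\end{proof}

\section{Uniqueness}\label{s:uniq}
Let $f,g$ be as in Theorem \ref{uniq}. The difference $h=f-g$ satisfies \eqref{bc}, $h(0)=0$, and
\[
Yh=\nabla\cdot J,\qquad J=a[f]\nabla h+J',\qquad J'=-b[f]h+a[h]\nabla g-b[h]g .
\]
We work on $(0,\tau)$ with $\tau\le1$ and put
\[
\cE=\cE(\tau):=\sup_{t\le\tau}\iint\jv^7h^2+\int\jv^7\big(|\nabla h|_\sigma^2+|J|_{\sigma^{-1}}^2\big).
\]
In particular $\int\jv^4|\nabla h|^2+\int\jv^8|J|^2\le\cE$.

\subsection{Energy estimate}
\begin{lemma}\label{energy}
The quantity $\cE$ is finite, and
\[
\cE\le C\tau\cE+C\int\jv^{10}|\nabla g|^2|a[h]|^2 .
\]
\end{lemma}
\begin{proof}
Let $u$ satisfy \eqref{bc}. By the Cauchy--Schwarz inequality and \eqref{Phi},
\[
(\gamma_-u)^2\le\cR[u^2/\Phi_7]\,\cR[\Phi_7]\le\Phi_7\,\cR[u^2/\Phi_7].
\]
So $\int_\Sigma(\gamma u)^2\Phi_7^{-1}v_n\ge0$ by \eqref{flux}. Suppose also that $\|u\|_{\infty,9}<\infty$ and $Yu=\nabla\cdot(a\nabla u+J_0)$ with $\lambda\sigma\le a\le C\sigma$. Use \eqref{green} with $\chi(u)=u^2$ and $\varphi=\Phi_7^{-1}\zeta(v/R)^2$, and let $R\to\infty$. We get
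\[
\sup_t\iint\jv^7u^2+\int\jv^7|\nabla u|_\sigma^2\le C\iint\jv^7u(0)^2+C\int\jv^7\big(u^2+|J_0|_{\sigma^{-1}}^2\big).
\]
For $u=f$ and $u=g$ this shows that $\cE<\infty$. For $u=h$, use
\[
|J'|_{\sigma^{-1}}^2\le Ch^2+C\jv^3|a[h]|^2|\nabla g|^2+C\jv^{-15}|b[h]|^2 .
\]
The last term is controlled by the Hardy--Littlewood--Sobolev inequality $\|b[h]\|_{L^6_v}\le C\|h\|_{L^2_v}$.
\end{proof}

\subsection{A Hardy inequality at the wall}
\begin{lemma}\label{hardy}
For $0<\eps<1/3$,
\begin{gather}
\int_{\{d<d_0/2\}}d^{\eps-1}(|v_n|+d^{1/3})\jv^3h^2\le C_\eps\cE,\label{H1}\\
\int_0^\tau\!\!\int_\Omega d^{\eps-1}\|h\|_{L^1_v}^2\le C_\eps\cE,\qquad\int_\Sigma(\gamma h)^2v_n^2\jv^4\le C\cE .\label{H2}
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{green},
\begin{equation}\label{mult}
\int h^2Y\varphi=\Big[\iint h^2\varphi\Big]_0^\tau+\int_\Sigma(\gamma h)^2\varphi\,v_n+2\int J\cdot\nabla(h\varphi).
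\end{equation}
The choice $\varphi=v_n\jv^4$ gives the trace bound in \eqref{H2}, as in \cite{Mi}.

Let $\zeta(x)\ge0$ be a cutoff supported in $\{d<d_0\}$ and equal to $1$ on $\{d\le d_0/2\}$. Let $\Theta$ be smooth, odd and nondecreasing, with $\Theta=1$ on $[1,\infty)$. For small $\nu,\theta>0$ put
\[
D=d+\nu,\qquad p=\frac{v_n}{\theta D^{1/3}},\qquad\varphi=-\zeta D^\eps\Theta(p)\jv^3 .
\]
Since $v\cdot\nabla_xD=-v_n$,
\begin{align*}
Y\varphi&=\zeta\jv^3D^{\eps-1}v_n\big(\eps\Theta(p)-\tfrac13p\Theta'(p)\big)\\
&\quad+O\big(\jv^4+\theta^{-1}\zeta\jv^5D^{\eps-1/3}\one_{|p|\le1}\big),\\
|\nabla\varphi|&\le C\jv^2+C\theta^{-1}\zeta\jv^3D^{\eps-1/3}\one_{|p|\le1}.
\end{align*}
Define the finite quantities
\[
I_1=\int_{\{|p|\ge1\}}\zeta\jv^3D^{\eps-1}|v_n|h^2,\qquad I_2=\int_{\{|v_n|\le D^{1/3}\}}\zeta\jv^3D^{\eps-2/3}h^2 .
\]
The main term of $Y\varphi$ contributes at least $\eps I_1-C\theta I_2$ to \eqref{mult}. By Young's inequality, the terms containing $\theta^{-1}$ contribute at most $\theta I_2+C_\theta\cE$. The boundary integral is $O(\nu^\eps)$, because $\gamma h$ is bounded and decays. The other terms are $O(\cE)$. Thus
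\[
\eps I_1\le C\theta I_2+C_\theta\cE+O(\nu^\eps).
\]
The Poincar\'e inequality on lines parallel to $N$ reads
\[
\int_{|v_n|\le D^{1/3}}h^2\le C\int_{D^{1/3}\le|v_n|\le2D^{1/3}}h^2+CD^{2/3}\int_{|v_n|\le2D^{1/3}}|\nabla h|^2 .
\]
It gives $I_2\le C(I_1+\cE)$, with $C$ independent of $\theta$. Fix $\theta$ small and let $\nu\to0$ to obtain \eqref{H1}.

Finally, $\int\jv^{-3}(|v_n|+d^{1/3})^{-1}dv\le C\log(2/d)$ near the wall. So the first bound in \eqref{H2} follows from the Cauchy--Schwarz inequality and \eqref{H1} with $\eps/2$.
\end{proof}

\subsection{Gain at the initial time}
The energy alone bounds the $L^2$ norm of $h$ by $\cA:=(\tau\cE)^{1/2}$. The coefficient $a[h]$ is smaller.

\begin{lemma}\label{weak}
There is $\beta>0$ such that, for every $v\in\R^3$,
\[
\int_0^\tau\!\!\int_\Omega|a[h](t,x,v)|^2dx\,dt\le C\tau^{1+\beta}\cE .
\]
\end{lemma}
\begin{proof}
We may assume that $\tau$ is small. The letter $m$ denotes absolute constants that may increase from line to line. For a compactly supported function $\Psi$ on $[0,\tau]\times\R^6$ put
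\[
\cN_j(\Psi):=\sum_{|i|+|l|\le j}\tau^{|i|}\|\partial_x^i\partial_v^l\Psi\|_{L^2},\qquad
\cI\Psi:=\int_t^\tau\Psi(s,x+(s-t)v,v)\,ds .
\]
Then $Y\cI\Psi=-\Psi$ and $\cN_j(\cI\Psi)\le C\tau\cN_j(\Psi)$. Since $h(0)=0$ and $\|J\|_{L^2}\le\tau^{-1/2}\cA$, formula \eqref{green} gives
\begin{equation}\label{dual}
\Big|\int h\Psi+\int_\Sigma\gamma h\,\cI\Psi\,v_n\Big|=\Big|\int J\cdot\nabla\cI\Psi\Big|\le C\tau^{1/2}\cA\,\cN_1(\Psi).
\end{equation}

\step{Step 1. Smooth test functions.}
We claim that there is $c_1>0$ such that, if $\Psi$ is smooth in $(x,v)$ and supported in $|v|\le\tau^{-c_1}$, then
\begin{equation}\label{smooth}
\Big|\int h\Psi\Big|\le C\tau^{c_1/2}\cA\,\cN_3(\Psi).
\end{equation}
Let $\eta=\tau^{c_1}$, with $c_1<1/3$ to be chosen, and let $\varphi=\cI\Psi$. By \eqref{bc}, the boundary term in \eqref{dual} equals $\int_{\Sigma\cap\{v_n>0\}}\gamma h\,(\varphi-\cR^*\varphi)v_n$, where
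\[
\cR^*\varphi:=(1-\iota)\varphi(t,x,v-2v_nN)+\iota\int\varphi(t,x,w)\cM(w)(w_n)_-\,dw .
\]
We extend $\iota$ as a Lipschitz function, so that $\cR^*\varphi$ is defined near the wall. Let $\chi(x,v)$ be a cutoff equal to $1$ on $\{v_n\ge2\eta,\ |v|\le1/\eta\}$ and supported in $\{v_n\ge\eta,\ |v|\le2/\eta\}$.

We first treat the part of the boundary term that carries $1-\chi$. The trace theorem in $x$ at scale $\tau$ and the Sobolev inequality in $v$ give
\[
\int_0^\tau\!\!\int_{\partial\Omega}\sup_v|\varphi|^2\le C\tau^{-1}\cN_3(\varphi)^2\le C\tau\cN_3(\Psi)^2 .
\]
Also $\int_{v_n>0}(1-\chi)^2\jv^{-4}dv\le C\eta$. By the trace bound in \eqref{H2}, this part is at most $C\eta^{1/2}\cA\,\cN_3(\Psi)$.

Now let $\varphi_1=\chi(\varphi-\cR^*\varphi)$. Using $\partial_t\varphi=-\Psi-v\cdot\nabla_x\varphi$, we have in $L^2(\{0<d<d_0\})$
\[
\|\varphi_1\|+\|\nabla\varphi_1\|+\tau\|\nabla_{t,x}\varphi_1\|\le C\eta^{-m}\tau\cN_1(\Psi).
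\]
Put $r=\tau^{9/8}$ and $\zeta=\zeta_0(d/r)$, where $\zeta_0=1$ on $(-\infty,1/2]$ and $\zeta_0=0$ on $[1,\infty)$. By \eqref{green},
\[
\int_\Sigma\gamma h\,\varphi_1v_n=\int h\zeta\,Y\varphi_1+\int h\Psi'-\int\zeta J\cdot\nabla\varphi_1,\qquad\Psi':=\varphi_1\,v\cdot\nabla_x\zeta .
\]
We bound the three terms in turn.
\begin{itemize}
\item By \eqref{H1} with $\eps=1/18$, the $L^2$ norm of $h$ on $\{d<r,\ v_n\ge\eta\}$ is at most $C\eta^{-1/2}r^{17/36}\cE^{1/2}=C\eta^{-1/2}\tau^{1/32}\cA$. So the first term is at most $C\eta^{-m}\tau^{1/32}\cA\,\cN_1(\Psi)$.
\item Since $\tau\ll\eta^3$, backward rays from the support of $\Psi'$ move away from the wall during the time $\tau$. So $\cI\Psi'=0$ on $\gamma$. Moreover $\cN_1(\Psi')\le C\eta^{-m}(\tau/r)^2\cN_1(\Psi)$. By \eqref{dual}, the second term is at most $C\eta^{-m}\tau^{1/4}\cA\,\cN_1(\Psi)$.
\item The third term is at most $C\eta^{-m}\tau^{1/2}\cA\,\cN_1(\Psi)$.
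\end{itemize}
Choosing $c_1$ with $\eta^{-m}\tau^{1/32}\le\eta^{1/2}$ proves \eqref{smooth}.

\step{Step 2. Velocity averages.}
Let $1\le R\le\tau^{-c_1}$, and let $\psi\in C_c^\infty(B_R)$ satisfy $\|\psi\|_{C^3}\le CR^4$. Extend $h$ by zero outside $(0,\tau)\times\Omega$. Put $\rho=\int h\psi\,dv$ and $u(t,x,v)=\psi(v)h(\tau t,\tau x,v)$.

The distribution $Yu$ is the sum of the rescaled term $\tau\psi\nabla\cdot J$ and two measures. One has density $-\psi v_n\gamma h$ on $(0,1)\times\tau^{-1}\partial\Omega$. The other has density $-\psi h(\tau)$ on $\{t=1\}$. In the new variables, $u$, $\tau J$ and both densities have $L^2$ norm at most $CR^m\tau^{-2}\cA$; for the wall we use \eqref{H2}. The trace theorem from $H^{3/4}(\R^4)$ to these hypersurfaces holds uniformly in $\tau\le1$. Hence $\|u\|_{L^2}+\|Yu\|_{\mathcal W_2}\le CR^m\tau^{-2}\cA$.

Let $\rho_L$ be the mollification of $\rho$ in $x$ at scale $\tau/L$, where $L\ge1$. By \eqref{avg},
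\[
\|\rho-\rho_L\|_{L^2}\le CR^mL^{-s}\cA .
\]
Write $\|\rho\|_{L^2}^2=\int\rho(\rho-\rho_L)\,dx\,dt+\int h\psi\rho_L$. Since $\cN_3(\psi\rho_L)\le CR^mL^3\|\rho\|_{L^2}$, estimate \eqref{smooth} gives
\[
\|\rho\|_{L^2}\le CR^m\big(L^{-s}+L^3\tau^{c_1/2}\big)\cA .
\]
With $L=\tau^{-c_1/8}$ this is at most $CR^m\tau^{c_2}\cA$ for some $c_2>0$.

\step{Step 3. The Coulomb kernel.}
Fix $v$ and a cutoff $\chi_0$ supported in $B_1$ and equal to $1$ on $B_{1/2}$. Apply Step 2 to
\[
\psi(w)=\phi_{ij}(v-w)\big(1-\chi_0(R(v-w))\big)\chi_0(w/R).
\]
By the Cauchy--Schwarz inequality, $|a_{ij}[h](v)-\rho|\le CR^{-1/2}\|\jw^{7/2}h\|_{L^2_w}$. So the $L^2_{t,x}$ norm of $a[h](v)$ is at most $C(R^{-1/2}+R^m\tau^{c_2})\cA$. Take $R$ to be a small negative power of $\tau$.
\end{proof}

\subsection{Proof of Theorem \ref{uniq}}
We split the integral in Lemma \ref{energy} into two regions.

Where $d\ge t^{1+\beta/2}$, we have $\delta\ge t^{1+\beta/2}$. Use the first bound of Proposition \ref{grad}, and apply Lemma \ref{weak} on the intervals $(0,2^{-i}\tau)$. This region contributes at most
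\[
C\sum_{i\ge0}(2^{-i}\tau)^{-1-\beta/2}(2^{-i}\tau)^{1+\beta}\cE(2^{-i}\tau)\le C\tau^{\beta/2}\cE(\tau).
\]

Where $d<t^{1+\beta/2}$, we have $\delta=d\le\tau$ and $d/t\le d^{\beta/(2+\beta)}$. Let $2\eps=\kappa_1\beta/(2+\beta)$. By the second bound of Proposition \ref{grad} and \eqref{H2}, this region contributes at most
\[
C\tau^\eps\int_0^\tau\!\!\int_\Omega d^{\eps-1}\|h\|_{L^1_v}^2\le C\tau^\eps\cE(\tau).
\]

Thus $\cE(\tau)\le C\tau^c\cE(\tau)$ for some $c>0$. So $h=0$ on an interval whose length depends only on the bounds for $f$ and $g$. Repeating the argument covers $[0,T]$.\qed

\section{Construction of approximate solutions}\label{s:loc}
\begin{proposition}\label{local}
Let $k>6$. There are $c>0$ and $C_1\ge1$, depending only on $k$ and $\Omega$, with the following property. If $M\ge1$, $c_0>0$ and $c_0\mu\le F_0\le M\jv^{-k}$, then there is an energy solution on $[0,c/M]$ with datum $F_0$ and
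\[
e^{-1}c_0\mu\le F\le C_1M\jv^{-k},\qquad H(F(t))\le H(F_0).
\]
\end{proposition}
\begin{proof}
Let $T=c/M$, and let $\mathcal K\subset L^2$ be the closed convex set of functions $G$ with $e^{-1}c_0\mu\le G\le eM\Phi_k$. By Lemma \ref{coef}, $a[G]\ge\lambda\sigma$ uniformly on $\mathcal K$. By \eqref{Phi}, if $c$ is small, then for $0\le\nu\le1$,
\[
|Y\Phi_k|+|Q(G,\Phi_k)|+\nu|\Delta_v\Phi_k|\le\Phi_k/T,\qquad Q(G,\mu)\ge-\mu\tr a\ge-\mu/T .
\]

\step{Step 1. The linear problem.}
Fix $G\in\mathcal K$ and $\nu>0$. Consider $Yu=Q(G,u)+\nu\Delta_vu$, whose coefficients are bounded and uniformly elliptic. For prescribed bounded initial and incoming data of compact support, \cite[Theorem 1.1]{Zhu} gives a solution in $\cX$ that decays faster than any power of $\jv$. Solve successively with
\[
u^i(0)=\one_{|v|<1/\nu}F_0,\qquad\gamma_-u^1=0,\qquad\gamma_-u^{i+1}=\one_{|v|<1/\nu}\cR[\gamma_+u^i].
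\]
By Lemma \ref{comp} and \eqref{Phi}, $0\le u^i\le u^{i+1}\le Me^{t/T}\Phi_k$. The local energy bound in the proof of Lemma \ref{compact} is uniform in $i$ and $\nu$. Letting $i\to\infty$ and then $\nu\to0$, we get a solution $u\in\cX$ of $Yu=Q(G,u)$ with \eqref{bc} and datum $F_0$. By Lemma \ref{comp} it is unique and satisfies $u\ge c_0e^{-t/T}\mu$. So $u\in\mathcal K$.

\step{Step 2. Fixed point.}
By Lemma \ref{compact} and the uniqueness in Step 1, the map $G\mapsto u$ is compact and continuous on $\mathcal K$. Schauder's theorem gives a fixed point $F$.

\step{Step 3. Entropy.}
For bounded $v$, $F$ is bounded below. So we may use \eqref{green} with $\chi(F)=F\log F-F$ and $\varphi=\zeta:=\zeta_0(v/R)$, and add the equation tested with $-\zeta\log\mu$. After integration by parts, the terms with derivatives of $\zeta$ vanish as $R\to\infty$. Mass and energy are collision invariants, so
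\[
H(F(t))-H(F_0)+\int_\Sigma\Big(F\log\frac F\mu-F+\mu\Big)v_n=8\pi\int F^2-\int\frac{\nabla F\cdot a\nabla F}F .
\]
The boundary integral converges since $k>6$. It is nonnegative by Jensen's inequality, \eqref{flux} and $\cR[\mu]=\mu$; this is the inequality of \cite{DG}. For fixed $(t,x)$, the Cauchy--Schwarz inequality gives
\[
8\pi\int(\zeta F)^2dv=\iint\nabla(\zeta F)(v)\cdot\phi(v-w)\nabla(\zeta F)(w)\,dv\,dw\le\int\frac{\nabla(\zeta F)\cdot a\nabla(\zeta F)}F\,dv .
\]
Letting $R\to\infty$ shows that the right side of the entropy identity is nonpositive.
\end{proof}

\section{$L^1\to L^\infty$ estimates}\label{s:infty}
\subsection{Disappearance of vacuum}
The constants in the next lemma do not depend on any lower bound for $F$.

\begin{lemma}\label{vacuum}
Given $M,\tau>0$, there are $\eps,\rho_*>0$ with the following property. If $F\ge0$ is an energy solution on $[0,T]$ with $\|F\|_{\infty,6}\le M$ and $\sup_t\|F(t)-\mu\|_{L^1}\le\eps$, then $\int F\,dv\ge\rho_*$ on $[\tau,T]\times\Omega$.
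\end{lemma}
\begin{proof}
Let $\kappa=\frac14\min_{|v|\le3}\mu$.

\step{Step 1. The interior.}
Fix $0<r<\tau/2$. We show that, if $\eps$ is small in terms of $r$ and $M$,
\begin{equation}\label{intlow}
F\ge\kappa\quad\text{on }\{t\ge\tau/2,\ d\ge2r,\ |v|\le2\}.
\end{equation}
For such a point $(t_0,x_0)$, let $r_j=r(1+2^{-j})/2$ and $\kappa_j=\kappa(1+2^{-j})$, and put
\[
E_j=(t_0-r_j,t_0)\times B_{r_j}(x_0)\times B_{2+2^{-j}},\qquad U_j=|E_j\cap\{F<\kappa_j\}| .
\]
Then $U_0\le C\eps$. Let $\zeta$ be a cutoff equal to $1$ on $E_{j+1}$ that vanishes outside $E_j$ for $t<t_0$. Let $u=(\kappa_j-F)_+$ and $Z=\zeta^2u^2\one_{t<t_0}$. By \eqref{green},
\[
Y(u^2)=D^2:(au^2)-2\nabla\cdot(bu^2)-8\pi Fu^2-16\pi F^2u-2\nabla u\cdot a\nabla u .
\]
Hence
\[
YZ=D^2:(aZ)+\nabla\cdot J_1+S_1-2\zeta^2\nabla u\cdot a\nabla u\,\one_{t<t_0}-Z(t_0-)\delta_{t=t_0},
\]
where $|J_1|+|S_1|\le C^{j+1}\one_{E_j\cap\{u>0\}}$. Integrating this equation gives
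\begin{equation}\label{cacc}
\iint Z(t_0-)+\int_{t<t_0}\zeta^2\nabla u\cdot a\nabla u\le C^{j+1}U_j .
\end{equation}
So \eqref{avg} with $p=8/7$ and the Sobolev embedding give $\|\int Z\,dv\|_{L^q}\le C^{j+1}U_j^{1/p}$ for some $q>p$.

Let $m(t,x)$ be the measure of $\{v:(t,x,v)\in E_{j+1},\ F<\kappa_{j+1}\}$. Then $U_{j+1}=\iint m$ and $m\le C^{j+1}\int Z\,dv$. For $0<\theta\le1$ it follows that
\[
\iint_{\{m>\theta\}}m\le C^{j+1}\theta^{1-q}U_j^{q/p}.
\]
Where $0<m\le\theta$, we have $F\ge\kappa$ on most of $B_2$. So $a\ge cI$ on $B_3$ by Lemma \ref{coef}(2). At these points the Sobolev inequality in $v$ gives $m^{1/3}\le C^{j+1}\int|\nabla(\zeta u)|^2dv$. By \eqref{cacc},
\[
\iint_{\{m\le\theta\}}m\le C^{j+1}\theta^{2/3}U_j .
\]
Taking for $\theta$ a small positive power of $U_j$, we get $U_{j+1}\le C^{j+1}U_j^{1+c}$ with $c>0$. If $\eps$ is small, then $U_j\to0$, which proves \eqref{intlow}.

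\step{Step 2. The boundary layer.}
Let $\ell$ be small, $s=\ell^{5/2}$ and $r=s/4$. Let $t_0\ge\tau$ and $d(x_0)<2r$. Take the tube of radius $\ell$ issued from $(t_0-s,x_0-sv_1,v_1)$, where $v_1=N(x_0)$. It has no incoming points, and its bottom lies in the set of \eqref{intlow}. By Lemma \ref{tube},
\[
F\ge\kappa-C\big(|v-v_1|^2\ell^{-2}+\ell^{1/2}\big)\quad\text{near }(t_0,x_0).
\]
Fix $\ell$ small in terms of $M$ and $\tau$. Then $F\ge\kappa/2$ on a velocity ball of radius $c\ell$. This fixes $r$, and Step 1 then fixes $\eps$.
\end{proof}

\subsection{Uniform smallness up to the wall}
If $F$ is a solution, then $u=F-\mu$ satisfies \eqref{bc} and the linear equation
\begin{equation}\label{lin}
Yu=Q(G,u)+Q(u,\mu)
\end{equation}
with $G=F$.

\begin{lemma}\label{small}
Given $M,\lambda,\tau,\eta>0$, there is $\eps>0$ with the following property. Let $\|G\|_{\infty,6}\le M$ and $a[G]\ge\lambda\sigma$. Let $u\in\cX$ solve \eqref{lin} and \eqref{bc} on $[-\tau,0]$, with $\|u\|_{\infty,6}\le1$ and $\int|u|\le\eps$. Then $\|u(0)\|_{\infty,5}\le\eta$.
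\end{lemma}
\begin{proof}
Let $\Phi=\Phi_5$ and $\cL=Y-Q(G,\cdot)+K$. Choose $K\ge2$ so large that $\cL\Phi\ge\frac K2\Phi$ and $e^{-K\tau/4}\le\eta$. By \eqref{Qmu} there is $R$ such that $\cL u=Q(u,\mu)+Ku$ is bounded by $\eta\Phi$ for $|v|\ge R$.

Let $\theta>0$ be small. By Lemma \ref{holder} and the decay of $u$, the norm $\|u(t,x,\cdot)\|_{\infty,5}$ tends to $0$ with $\eps$, uniformly for $t\ge-\tau/2$ and $d\ge\theta^3$. So if $\eps$ is small in terms of $\theta$, then for $t\ge-\tau/2$,
\[
|\cL u|\le\eta\Phi+C_2\one_{\{d<\theta^3,\ |v|\le R\}},
\]
with $C_2$ independent of $\theta$.

Let $\chi(v)\ge0$ be a radial cutoff equal to $1$ on $B_R$, and define
\[
\Xi:=-\chi(v)\Big(\theta\sqrt{v_n^2+\theta^2}+\theta^{-2}v_n\min\{d,\theta^3\}\Big).
\]
Then $|\Xi|\le C\theta$, and $\Xi$ is invariant under $R_x$ on the wall. Moreover,
\[
\cL\Xi=\chi\Big(\frac{\theta^3\,N\cdot aN}{(v_n^2+\theta^2)^{3/2}}+\frac{v_n^2}{\theta^2}\one_{d<\theta^3}\Big)+O(\theta),
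\]
with an error of fixed compact support in $v$. On $\{d<\theta^3,\ |v|\le R\}$ the bracket is at least some $c_3>0$ independent of $\theta$. Indeed, use its first term if $|v_n|\le\theta$ and its second term otherwise. Put
\[
B=\big(e^{-K(t+\tau/2)/2}+3\eta\big)\Phi+(C_2/c_3)\,\Xi .
\]
If $\theta$ is small, then $\cL B\ge|\cL u|$ and $B\ge|u|$ at $t=-\tau/2$. Also $B\ge\cR[B]$ on $\gamma_-$: the defect of $\Xi$ is $O(\iota\theta\jv^{-5})$, and it is absorbed by \eqref{Phi}. Lemma \ref{comp} gives $|u(0)|\le5\eta\Phi$. Since $\eta$ is arbitrary, this proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{main}: global well-posedness and decay}\label{s:main}
\subsection{Global existence and uniqueness}
Fix $\eta_1\in(0,\eta_*]$. It will be specified in Section \ref{s:decay}, in terms of $k,\Omega,\iota$ only. Let $A_k$ be such that $\|F-\mu\|_{\infty,6}\le\eta_*$ implies
\[
F\le A_k\jv^{-k}\ \text{ for }|v|\le R_k,\qquad\cM\widetilde F\le A_k\jv^{-k}.
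\]
Enlarge $M$ so that $M\ge A_k$ and $F_0+\mu\le M\jv^{-k}$. With the constants of Proposition \ref{local}, put $T_0=c/M$ and $A=C_1M$.

\step{Step 1. Approximate data.}
Let $F$ be the solution on $[0,T_0]$ with datum $F_0+\mu/j$ given by Proposition \ref{local}. If $H(F_0)\le\eps_0$, this datum has entropy at most $2\eps_0$ for large $j$. Suppose that $F$ has been constructed on $[0,T]$, $T\ge T_0$, with $\|F\|_{\infty,k}\le A$ and $F$ bounded below by a positive multiple of $\mu$. Proposition \ref{local} extends it to $[0,T+c/A]$, with $\|F\|_{\infty,k}\le C_1A$ and $H(F(t))\le2\eps_0$.

Choose $\eps_0$ small in terms of $M$ and $\eta_1$. By \eqref{pinsker}, Lemma \ref{vacuum} and Lemma \ref{coef}(2), we have $a[F]\ge\lambda\sigma$ for $t\ge T_0/2$. Apply Lemma \ref{small} to a multiple of $F-\mu$ on $[t-T_0/2,t]$, and interpolate with the bound in $\|\cdot\|_{\infty,k}$. This gives
\begin{equation}\label{near}
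\|F(t)-\mu\|_{\infty,6}\le\eta_1\qquad(t\ge T_0).
\end{equation}
For $t\ge T_0$, the function $F-A\jv^{-k}$ is nonpositive on $|v|\le R_k$. By \eqref{tail} and \eqref{radial}, it satisfies the hypotheses of Lemma \ref{comp}. So $\|F\|_{\infty,k}\le A$ on $[0,T+c/A]$. By induction, $F$ is global, with this bound and with \eqref{near}.

\step{Step 2. Passing to the limit.}
Let $j\to\infty$. By Lemma \ref{compact} and the equation, a subsequence converges weakly-$*$ at each time to a solution $F\ge0$ with datum $F_0$ and the same bounds. It is defined on $[0,T_0]$ in general and on $[0,\infty)$ if $H(F_0)\le\eps_0$. In the second case \eqref{near} and Lemma \ref{compact} show that it is a non-degenerate energy solution for $t\ge T_0$.

\step{Step 3. Uniqueness.}
If $F_0\ge c_0$ on $\Omega\times B_{r_0}$, Lemma \ref{lower} applies to the approximations uniformly in $j$. So $F$ is a non-degenerate energy solution on every bounded interval of existence. By the same lemma, every nonnegative energy solution with datum $F_0$ is non-degenerate. For $k\ge9$, Theorem \ref{uniq} gives uniqueness.

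\subsection{A Liouville theorem}
\begin{lemma}\label{liouville}
Let $u$ solve \eqref{lin} with $G=\mu$, and \eqref{bc}, on $(-\infty,0]$, with $u\in\cX$ on bounded intervals. If $\|u\|_{\infty,6}\le1$ and $\iint u(t)\psi=0$ for all $t$ and all $\psi\in\Pi$, then $u=0$.
\end{lemma}
\begin{proof}
\step{Step 1. Gaussian decay.}
Since $Q(\mu,\mu)=0$, we have $v\cdot a[\mu]v=\tr a[\mu]-8\pi\mu$. Therefore
\[
Q(\mu,\mu^{3/4})=\mu^{3/4}\big(-\tfrac3{16}\tr a[\mu]+\tfrac72\pi\mu\big)\le-c\jv^{-1}\mu^{3/4}
\]
for $|v|\ge R$, with some $R\ge R_5$. On $[-T,0]$ put $s=t+T+1$ and
\[
B=K\big(\mu^{3/4}+s^{-1/3}\jv^{-5}\big).
\]
Take $K$ large, independently of $T$. Then \eqref{radial} holds, and $|u|\le B$ at $t=-T$, on $|v|\le R$, and where $\jv^3\ge3c_5s$. Elsewhere \eqref{tail} and \eqref{Qmu} give $YB-Q(\mu,B)\ge|Q(u,\mu)|$. By Lemma \ref{comp}, $|u|\le B$. Letting $T\to\infty$ gives $|u|\le K\mu^{3/4}$.

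\step{Step 2. Dissipation.}
Let $p=u/\mu$. Use \eqref{green} with $\chi(u)=u^2$ and $\varphi=\mu^{-1}$, truncated as in Lemma \ref{energy}. The boundary term is nonnegative, and we obtain
\begin{gather*}
\frac d{dt}\iint\mu p^2+\int_\Omega\iint\mu(v)\mu(w)\,\xi\cdot\phi(v-w)\xi\,dv\,dw\,dx\le0,\\
\xi:=\nabla p(v)-\nabla p(w).
\end{gather*}
So $\iint\mu p^2$ is nonincreasing and bounded, and the dissipation is integrable in time. By Lemma \ref{compact}, some sequence of translates $u(\cdot-T_j)$, $T_j\to\infty$, converges to a bounded solution $\mu p_\infty$ on the whole time line. By lower semicontinuity it has no dissipation. The kernel of the linearized Landau operator consists of the collision invariants \cite{Guo02}, so
\[
p_\infty=p_0(t,x)+p_1(t,x)\cdot v+p_2(t,x)|v|^2,\qquad Yp_\infty=0 .
\]

\step{Step 3. Rigidity.}
Comparing powers of $v$ gives
\begin{gather*}
\partial_tp_0=0,\qquad\partial_tp_1=-\nabla_xp_0,\qquad\nabla_xp_2=0,\\
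\nabla_xp_1+(\nabla_xp_1)^T=-2\partial_tp_2\,I .
\end{gather*}
Boundedness in $t$ forces $\nabla_xp_0=0$, and then $\partial_tp_2=0$. So $p_0,p_2$ are constants and $p_1(x)$ is an infinitesimal rigid motion. By \eqref{flux}, $p_1$ is tangent to $\partial\Omega$.

If $\iota\equiv0$, then $p_\infty$ lies in the span of $\Pi$ and is orthogonal to it, so $p_\infty=0$. Otherwise \eqref{bc} shows that $p_\infty$ is independent of $v$ on an open part of $\partial\Omega$. Then $p_2=0$ and $p_1\equiv0$, and the mass condition gives $p_0=0$. In both cases $\iint\mu p^2\to0$ as $t\to-\infty$. By monotonicity, $u=0$.
\end{proof}

\begin{lemma}\label{contract}
For each $\theta>0$ there are $L\ge1$ and $\eta_1\in(0,\eta_*]$ with the following property. Let $F$ be an energy solution on $[t-L,t]$ satisfying \eqref{norm}, with $X:=\|F-\mu\|_{\infty,6}\le\eta_1$ on this interval. Then $\|F(t)-\mu\|_{\infty,5}\le\theta X$.
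\end{lemma}
\begin{proof}
Otherwise there are solutions $F_j$ on $[-j,0]$ with $0<X_j\to0$ such that $u_j=(F_j-\mu)/X_j$ satisfies $\|u_j(0)\|_{\infty,5}>\theta$. By Lemma \ref{compact}, a subsequence converges in $L^1$ on bounded time intervals. The limit satisfies the hypotheses of Lemma \ref{liouville}, so it is zero. Lemma \ref{small} then gives $\|u_j(0)\|_{\infty,5}\to0$, a contradiction.
\end{proof}

\subsection{Decay}\label{s:decay}
Let $u=F-\mu$ and $\kappa=(k-6)/3$. By \eqref{Qmu} we can fix $R\ge R_6$ such that
\[
|Q(u,\mu)|\le\tfrac14c_6\jv^{-9}\|u(t)\|_{\infty,6}\qquad(|v|\ge R).
\]
Next fix $\theta$ small in terms of $R$ and $\kappa$, as required below, and take $L,\eta_1$ from Lemma \ref{contract}. This is the $\eta_1$ used in \eqref{near}.

Let $T>T_1:=T_0+2L$. For a large constant $K_0$ independent of $T$, put
\[
K:=\max\Big\{K_0,\ \sup_{T_0\le t\le T}t^\kappa\|u(t)\|_{\infty,6}\Big\},\qquad B:=\tfrac12Kt^{-\kappa}\jv^{-6}.
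\]
We show that $|u|\le B$ on $[T_0,T]$. For $t\le T_1$ this holds if $K_0$ is large. For $t\ge T_1$ we check the hypotheses of Lemma \ref{comp} for $\pm u-B$.
\begin{itemize}
\item Lemma \ref{contract} gives $\|u(t)\|_{\infty,5}\le2^\kappa\theta Kt^{-\kappa}$. If $\theta$ is small, this implies \eqref{radial}, and $|u|\le B$ on $|v|\le R$.
\item Where $\jv^3\ge c_6t/(2\kappa)$, we have $|u|\le C\jv^{-k}\le B$ if $K_0$ is large.
\item In the remaining region, \eqref{tail} gives
\[
YB-Q(F,B)\ge\big(c_6\jv^{-3}-\kappa/t\big)B\ge\tfrac12c_6\jv^{-3}B\ge|Q(u,\mu)| .
\]
\end{itemize}
Hence $|u|\le B$. The supremum in the definition of $K$ is therefore at most $K/2$, so $K=K_0$. Letting $T\to\infty$ proves the decay estimate for $j=6$. Interpolation with $\|u\|_{\infty,k}\le C$ gives it for $6\le j\le k$. This completes the proof of Theorem \ref{main}.\qed

\begin{remark}[Optimality of the rate]\label{sharp}
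Let $\iota\equiv0$ and $F_0\ge c_0\jv^{-k}$, which is compatible with all the hypotheses if $c_0$ is small. By Lemma \ref{coef}(1), $|a[F]:D^2\jv^{-m}|\le C\jv^{-m-3}$. So for large $K$ the function
\[
c_0\big(\jv^{-k}-K(1+t)\jv^{-k-3}\big)
\]
is a subsolution wherever it is positive. By Lemma \ref{comp}, $F\ge\frac12c_0\jv^{-k}$ when $\jv^3=2K(1+t)$. Hence $\|F(t)-\mu\|_{\infty,j}\ge c\,t^{-(k-j)/3}$ for large $t$.
\end{remark}

\end{document}
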